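# Super-exponentially long-lived dipoles and quantum carpets in strongly tilted optical lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a doublon-holon dipole in the tilted Bose-Hubbard chain at unit filling, with no cutoff on the site occupation. For a nonresonant ratio $F/U$ of tilt to interaction, we prove that the dressed dipole moves as a single particle under a hopping Hamiltonian that includes all orders in $J/U$. For badly approximable $F/U$, this description holds in norm for times and lattice sizes up to $\exp[c\,(U/J)\ln(U/J)]$. We obtain the boundary potentials felt by the dipole, and we show that smooth dipole wave packets form Talbot carpets in the full many-body dynamics, with revival time $T\simeq F(F-U)L^2/(\pi J^2U)$.

## I. INTRODUCTION

A Bose-Hubbard chain in a linear potential is one of the simplest systems in which interactions allow a motion that is forbidden to single particles. When the tilt $F$ matches the interaction $U$, the Mott insulator creates doublon-holon pairs resonantly and simulates an Ising magnet [1,2]. Away from this resonance, Muñoz-Arias, Madroñero and Parra-Murillo [3] found that one such pair, a dipole, travels by second order tunneling and interferes with itself, forming a quantum carpet [4]. Dipole-conserving effective models have since been studied in detail [5,6], and Kim *et al.* have observed the quantum walk of a single dipole [7].

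These works use low-order effective Hamiltonians, checked against simulations and experiment at moderate sizes and times. A carpet on a large lattice needs coherence for much longer, and this is not guaranteed. The dipole is a highly excited state. For irrational $F/U$, the unperturbed energies of many-doublon states accumulate at its energy, and the bosonic hopping amplitudes are unbounded.

Rigorous prethermalization theory treats perturbations with bounded local terms of size $\varepsilon$. For one integer-valued charge it gives conservation up to times $e^{c/\varepsilon}$ [8,9]. For incommensurate charges or frequencies it gives stretched exponentials $\exp(\varepsilon^{-b})$ with $b<1$ [10–12]. Lifetimes of locally gapped metastable states are bounded in Ref. [13]. These theorems apply to general models, but they do not cover the bosonic chain or produce a one-dipole band.

In this paper we construct that band for the full Hamiltonian, with $\varepsilon=J/U$. For badly approximable $F/U$ we obtain the lifetime bound $\exp[c\,\varepsilon^{-1}\ln(1/\varepsilon)]$, in spite of the small denominators and the unbounded occupations. We use the creation-operator method developed for gapped spin systems by Kirkwood and Thomas [14], Datta and Kennedy [15] and Yarotsky [16], together with linked-cluster arguments [17]. Here there is no gap. We compensate for this by truncating clusters according to their dipole moment, and by giving different weights to near-resonant and nonresonant clusters.

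Section II treats the second order processes and removes the first order ones. Section III states and proves the main result. Section IV applies it to propagation and carpets, and Section V concludes.

## II. SECOND ORDER PROCESSES IN THE OFF-RESONANT REGIME

We consider $L\ge3$ bosons on an open chain of $L$ sites, set $\hbar=U=1$, and write $\lambda=F/U$. Up to a constant, the Bose-Hubbard Hamiltonian is

$$H=H_0-\varepsilon V,\qquad H_0=D+\lambda P,\qquad V=\sum_{l=1}^{L-1}V_l, \tag{1}$$

where

$$D=\tfrac12\sum_l(n_l-1)^2,\qquad P=\sum_l l\,(n_l-1),\qquad V_l=a^\dagger_{l+1}a_l+{\rm h.c.}$$

A Fock state $X$ has integer $D(X)$ and $P(X)$, and energy $E_X=D(X)+\lambda P(X)$. Its support is the set of sites with $n_l\neq1$, so $|{\rm supp}\,X|\le2D(X)$. We denote by $D_I$ the part of $D$ in an interval $I$.

The Mott state is $\Omega=|11\cdots1\rangle$. The states with $D=1$ and $P=-1$ are exactly the $L-1$ dipoles $|x\rangle=|\cdots1201\cdots\rangle$, with the doublon at site $x$. We write $\iota\psi=\sum_x\psi_x|x\rangle$ for $\psi\in\mathbb C^{L-1}$.

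Fix $\gamma>0$, $\nu\ge1$ and $\Lambda>1$. We assume that $1<\lambda\le\Lambda$ and that, for an integer $K\ge2$,

$${\rm dist}(p\lambda,\mathbb Z)\ge\gamma p^{-\nu}\quad(1\le p\le K),\qquad K^{1+\nu}\varepsilon^2\le c_0 . \tag{2}$$

Constants $C$ and symbols $O(\cdot)$ depend only on $\gamma,\nu,\Lambda$. We first fix a small $c_0\le1$ and then take $\varepsilon$ sufficiently small, independently of $L$ and $K$.

### A. Hopping and boundary potentials

The transition $|120\rangle\to|201\rangle$ passes through $|111\rangle$ or $|210\rangle$. Its amplitude is $\varepsilon^2\theta$, with

$$\theta=\frac{2}{1-\lambda}+\frac2\lambda=-\frac{2}{\lambda(\lambda-1)}. \tag{3}$$

The two paths have opposite signs, whereas they are added in Eq. (6) of Ref. [3]. At large tilt, Eq. (3) agrees with Refs. [6,7].

Virtual hops on a bond with occupations $(m,n)$ shift the energy by $\varepsilon^2e_{mn}$, where

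$$e_{11}=\frac4{\lambda^2-1},\quad e_{12}=\frac4\lambda-\frac3{\lambda+2},\quad e_{20}=-\frac2{\lambda-1},\quad e_{01}=\frac1\lambda .$$

Relative to the Mott state, a dipole in the bulk is shifted by $\varepsilon^2v$, with $v=e_{12}+e_{20}+e_{01}-3e_{11}$. At an edge one of these bonds is missing, as for bound clusters of bosons [18]. The second order Hamiltonian $\varepsilon^2h_2$ is therefore given by

$$(h_2)_{xy}=\theta\,\delta_{|x-y|,1}+\big(v+\theta\beta_-\delta_{x,1}+\theta\beta_+\delta_{x,L-1}\big)\delta_{xy}, \tag{4}$$

with

$$\beta_-=\frac{e_{11}-e_{12}}{\theta}=\frac{\lambda^3+4\lambda^2-9\lambda-8}{2(\lambda+1)(\lambda+2)},\qquad \beta_+=\frac{e_{11}-e_{01}}{\theta}=\frac{\lambda^2-4\lambda-1}{2(\lambda+1)} .$$

### B. Removal of single hops

We use the parameters

$$M=\varepsilon^{-3/4},\qquad w=\varepsilon^{-1/16},\qquad \eta=\varepsilon w/M=\varepsilon^{27/16}.$$

Split $V_l=V_l^<+V_l^>$ according to whether $n_l+n_{l+1}\le M$ or not. Define a real antisymmetric Schrieffer-Wolff generator [19] $S=\sum_lS_l$ by

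$$\langle X|S_l|Y\rangle=\frac{\varepsilon\langle X|V^<_l|Y\rangle}{E_Y-E_X}.$$

Wherever the numerator is nonzero, the denominator lies in $\mathbb Z\pm\lambda$, so its modulus is at least $\gamma$. Since $[S,H_0]=\varepsilon V^<$, we have the exact identity

$$H'=e^SHe^{-S}=H_0+\sum_{k\ge0}W^{(k)},\qquad W^{(k)}=-\frac{\varepsilon}{k!}\,{\rm ad}_S^k\Big(V^>+\frac{k}{k+1}V^<\Big). \tag{5}$$

Thus $M$ only organizes the calculation, and no states are discarded.

Each nested commutator in $W^{(k)}$ acts on an interval of at most $k+2$ sites. Collecting terms by interval gives $W=\sum_kW^{(k)}=\sum_IW_I$, where the $W_I$ are translation covariant and independent of $L$. To track locality we replace $W_I$ by $z^{|I|}W_I$, with complex $|z|\le10^4$. The physical value is $z=1$.

For a number-conserving $O=\sum_IO_I$, define

$$[\![O]\!]=\sup_l\sum_{I\ni l}e^{3|I|}\sup_\sigma\frac{1}{1+D_I(\sigma)}\sum_{\sigma'}w^{|P(\sigma')-P(\sigma)|}\,|\langle\sigma'|O_I|\sigma\rangle| ,$$

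where $\sigma,\sigma'$ are configurations on $I$.

On a bond with $m$ particles, the absolute column sums of $V_l$ and $S_l$ are at most $2m$ and $2\varepsilon\min(m,M)/\gamma$. The particle number in $I$ obeys $N_I^2\le4|I|^2(1+D_I)$. At most $(k+2)(k+2)!$ nested commutators of depth $k$ touch a given site, and each expands into $2^k$ products.

In each product with $k\ge1$, bound the factor $V_l$ and one factor $S_l$ using $N_I$, and the remaining factors using $M$. For $k=0$, use $m\le m^2/M$. This gives

$$[\![W^{(0)}]\!]\le C\eta,\qquad [\![W^{(k)}]\!]\le C\varepsilon^2w^2\,(C\varepsilon^{3/16})^{k-1}\quad(k\ge1). \tag{6}$$

The terms with $k\ge2$ sum to $O(\varepsilon^{33/16})$. The part of $W^{(1)}$ that conserves $P$ carries no factor $w^2$. Hence

$$W=W^a+W^b,\qquad [\![W^a]\!]\le C\varepsilon^2,\qquad[\![W^b]\!]\le C\eta, \tag{7}$$

where $W^b$ consists of $W^{(0)}$ and the rest of $W^{(1)}$. Every matrix element of $W^b$ changes $P$ by $\pm1$ or $\pm2$.

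## III. ALL-ORDER EFFECTIVE MODEL FOR DIPOLES

**Main result.** *Under condition (2), for sufficiently small $c_0$ and $\varepsilon$, there are an isometry $\mathcal U$ from $\mathbb C^{L-1}$ into the Fock space, a real number $E$ and a real symmetric matrix $h$ with the following properties.*

*(i) For all times,*

$$\big\|e^{-iHt}\,\mathcal U-e^{-iEt}\,\mathcal U\,e^{-iht}\big\|\le C\,|t|\,L^{3/2}\,\varepsilon^{K/16}. \tag{8}$$

*(ii) There are coefficients $g_j=g_{-j}$ and symmetric matrices $B^\pm$, all independent of $L$, such that*

$$h_{xy}=g_{x-y}+B^-_{xy}+B^+_{L-x,L-y}+O(\varepsilon^34^{-L}), \tag{9}$$

$$g_j=\varepsilon^2(\theta\delta_{|j|,1}+v\delta_{j,0})+O(\varepsilon^34^{-|j|}),\qquad B^\pm_{xy}=\varepsilon^2\theta\beta_\pm\delta_{x,1}\delta_{y,1}+O(\varepsilon^34^{-x-y}).$$

*(iii) The dressing satisfies $\|\mathcal U-\iota\|\le C(\varepsilon+L\varepsilon^2)^{1/2}$.*

*(iv) Let $q_l$ be the projector onto $n_l=2$. There is a background $\bar q_l$, the value of $q_l$ in the dressed Mott state, such that for every unit vector $\psi$ and every $L$,*

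$$\langle\mathcal U\psi|q_l|\mathcal U\psi\rangle-\bar q_l=|\psi_l|^2+O\Big(\varepsilon^{1/4}\sum_x2^{-|x-l|}|\psi_x|^2\Big),\qquad\psi_L:=0. \tag{10}$$

For badly approximable $\lambda$, such as $(3+\sqrt5)/2$, we can take $\nu=1$ and $K=\lfloor\sqrt{c_0}/\varepsilon\rfloor$. The error in Eq. (8) then tends to zero as $\varepsilon\to0$ for

$$L,\ |t|\ \le\ \exp\!\big[c\,\varepsilon^{-1}\ln(1/\varepsilon)\big],$$

with a constant $c>0$. Since only $p\le K$ enters Eq. (2), the same holds on an interval of width of order $\varepsilon^2$ around such a $\lambda$. For almost every $\lambda$, any $\nu>1$ is allowed, and $\varepsilon^{-1}$ is replaced by $\varepsilon^{-2/(1+\nu)}$.

By (iii), undressed Fock states such as the initial state $|1\cdots120\rangle$ of Ref. [3] follow $h$ over the same times when $L\ll\varepsilon^{-2}$. By (iv), the wave function of a dressed dipole is visible in the doublon density at any size.

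The rest of this section proves the result.

### A. Cluster operators and small denominators

For a Fock state $X\ne\Omega$, called a cluster, let

$$c_X=\prod_{l\in{\rm supp}X}|n_l\rangle\langle1|_l .$$

These operators commute, have norm one, and satisfy $c_X\Omega=|X\rangle$ and $[H_0,c_X]=E_Xc_X$. The product of two of them vanishes if their supports overlap. For $\hat T=\sum_X\tau_Xc_X$, set

$$|\tau|=\sup_l\sum_{X:\,l\in{\rm supp}X}D(X)\,w^{|P(X)|}\,|\tau_X| .$$

If $|\tau|\le1$, then

$$\sup_l\sum_{Y:\,l\in{\rm supp}Y}w^{|P(Y)|}\,\big|\langle Y|e^{-\hat T}Oe^{\hat T}|\Omega\rangle\big|\le C[\![O]\!], \tag{11}$$

$$\sum_Yw^{|P(Y)-P(X)|}\,\big|\langle Y|e^{-\hat T}[O,c_X]e^{\hat T}|\Omega\rangle\big|\le C\,D(X)\,[\![O]\!]. \tag{12}$$

To see this, note that only clusters meeting $I$ enter $e^{-\hat T}O_Ie^{\hat T}$. Their total weight, including the factor $D\,w^{|P|}$, is some $s\le|I|$. Expand both exponentials. The weight $w^{|P|}$ is submultiplicative, and $D_I$ of the configuration on which $O_I$ acts is the sum of its values on the clusters. Summing over clusters therefore costs at most $(1+s)e^{2s}\le e^{3|I|}$. This bounds the terms of Eq. (11) with $l\in I$.

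In the other terms, $l$ belongs to one of the clusters, say $X$. Singling out $X$ costs a further factor $2(1+D_I(X))$. The sum over intervals $I$ meeting $X$ then gives at most

$$2\big(|{\rm supp}X|+D(X)\big)[\![O]\!]\le6D(X)[\![O]\!].$$

This proves Eq. (12), and summing over $X$ with the weight in $|\tau|$ completes Eq. (11). The matrix elements are polynomials in $\tau$. By Cauchy's estimates, their first and second derivatives obey the same bounds for $|\tau|\le1/2$.

We will use two reference sectors: $(D_*,P_*)=(0,0)$ for the Mott state and $(1,-1)$ for the dipoles. Put $E_*=D_*+\lambda P_*$. A cluster is *retained* if it is outside the reference sector and $|P-P_*|\le K$. A state is *near-resonant* if $|E_X-E_*|<\gamma2^{-\nu-1}$. By Eq. (2), two near-resonant states cannot differ in $P$ by 1 or 2.

Set $\mu(X)=1$ for near-resonant states and $\mu(X)=\varepsilon^{-1/2}$ for the others. Every retained cluster satisfies

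$$\frac{\mu(X)D(X)}{|E_X-E_*|}\le\begin{cases}Cc_0\,\varepsilon^{-2}&\text{if near-resonant},\\ C\varepsilon^{-3/2}&\text{otherwise}.\end{cases} \tag{13}$$

Indeed, if $D\ge2(\lambda K+1)$, the denominator is at least $D/2$. If not, then $D\le CK\le C/\varepsilon$. In that case the denominator is always at least $K^{-\nu}\min(\gamma,1)$, and it is at least a constant for states that are not near-resonant. For small $\varepsilon$, the first bound in Eq. (13) holds in both cases.

### B. The dressed Mott state

We seek $\Psi=e^{\hat T}\Omega$, with $\tau$ supported on retained clusters and

$$\tau_X=-\frac{f_X(\tau)}{E_X},\qquad f_X(\tau)=\langle X|e^{-\hat T}We^{\hat T}|\Omega\rangle . \tag{14}$$

Let $|\tau|_\mu$ be the norm $|\tau|$ with the extra weight $\mu(X)$. On the ball $|\tau|_\mu\le\varepsilon$, Eqs. (7), (11) and (13) bound the Lipschitz constant of the map (14) by the sum of four contributions.

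1. The term $W^a$ contributes $Cc_0\varepsilon^{-2}\cdot\varepsilon^2=Cc_0$.
2. The part of the $W^b$ term that is nonlinear in $\tau$ contributes $C\varepsilon^{-2}\cdot\eta\cdot\varepsilon=C\varepsilon^{11/16}$.
3. Its linear part, $\sum_X\tau_X[W^b,c_X]\Omega$, contributes $C\varepsilon^{-3/2}\eta=C\varepsilon^{3/16}$ on outputs that are not near-resonant.
4. A near-resonant output of this linear part comes from an input that is not near-resonant, because $P$ changes by 1 or 2. Such an input has weight $\mu=\varepsilon^{-1/2}$, so the contribution is $C\varepsilon^{-2}\eta\,\varepsilon^{1/2}=C\varepsilon^{3/16}$.

The sum is below $1/2$ for small $c_0$ and $\varepsilon$.

At $\tau=0$, we have $W^{(0)}\Omega=0$, while $W^{(k)}\Omega$ contains only clusters with $|P|\le k+1$ and $D\le(k+2)^2$. For those that are retained, $D/|E_X|\le C(k+2)^{2+\nu}$. By Eq. (6), the image of $\tau=0$ has norm at most $C\varepsilon^{-1/2}\varepsilon^2w^2$.

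The map is therefore a contraction of the ball. Its fixed point is analytic in $z$, real for real $z$, and satisfies

$$|\tau|_\mu\le C\varepsilon^{11/8}. \tag{15}$$

Let $E_M=\langle\Omega|e^{-\hat T}We^{\hat T}|\Omega\rangle$ and $R=\sum_{|P(X)|>K}f_Xc_X$. Equation (14) says that $e^{-\hat T}H'e^{\hat T}\Omega=(E_M+R)\Omega$. Since $R$ commutes with $\hat T$, Eq. (11) gives

$$H'\Psi=(E_M+R)\Psi,\qquad\|R\|\le L\,w^{-K}. \tag{16}$$

The residual is small relative to $\|\Psi\|$, however large that norm is.

### C. The dressed dipoles

Now take the dipole reference sector, and write $c_x$ for the cluster operator of $|x\rangle$. Define

$$A_x=c_x+\sum_{X\text{ retained}}\alpha_{Xx}c_X,\qquad r_x=e^{-\hat T}[W,A_x]e^{\hat T}\Omega,\qquad b_{yx}=\langle y|r_x\rangle .$$

For retained $X$ we impose

$$(E_X-E_*)\,\alpha_{Xx}=-\langle X|r_x\rangle+\sum_y\alpha_{Xy}b_{yx}. \tag{17}$$

We solve this equation in the ball $|\alpha|_\mu\le\varepsilon$, where

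$$|\alpha|_\mu=\max_x\sum_X\mu(X)D(X)\,w^{|P(X)+1|}\,|\alpha_{Xx}| .$$

By Eq. (12), the part of $r_x$ that is linear in $\alpha$ obeys the same four bounds as in Section III B. The part independent of $\alpha$ contributes $C\varepsilon^{11/8}$ at $\tau=0$, by the argument leading to Eq. (15). Its dependence on $\tau$ adds $C\varepsilon^{-2}\eta|\tau|\le C\varepsilon^{17/16}$.

It remains to control $b$, which we do in the maximum column-sum norm. Dipoles are near-resonant, so the argument of item 4 shows that the Lipschitz constant of $b$ in $\alpha$ is at most

$$C(\varepsilon^2+\eta\varepsilon^{1/2}+\eta|\tau|)\le C\varepsilon^2 .$$

At $\alpha=0$, the dependence of $b$ on $\tau$ is $O(\eta|\tau|)=O(\varepsilon^3)$. At $\alpha=\tau=0$,

$$b_{yx}=\langle y|W|x\rangle-\delta_{xy}\langle\Omega|W|\Omega\rangle .$$

Here $W^{(0)}$ does not contribute. The term $W^{(1)}$ gives $\varepsilon^2h_2(z)$, where $h_2(z)$ is a symmetric matrix polynomial equal to Eq. (4) at $z=1$. For $k\ge2$ we have $N_I\le k+3$ on these states. Using this bound in place of $M$ for a second factor $S_l$ in the derivation of Eq. (6) shows that these terms sum to $O(\varepsilon^3)$. Throughout the ball, therefore,

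$$b=\varepsilon^2h_2(z)+O(\varepsilon^3). \tag{18}$$

By Eq. (13), the last term in Eq. (17) adds only $Cc_0$ to the Lipschitz constant. Hence Eq. (17) defines a contraction of the ball, and its solution is analytic in $z$ and real for real $z$.

Put $E=E_M+1-\lambda$. Combining $H'A_x\Psi=[H',A_x]\Psi+A_xH'\Psi$ with Eqs. (16) and (17), we obtain

$$H'A_x\Psi=EA_x\Psi+\sum_yb_{yx}A_y\Psi+\langle\Omega|r_x\rangle\Psi+(R_x+A_xR)\Psi . \tag{19}$$

Here $R_x=\sum_{|P(X)+1|>K}\langle X|r_x\rangle c_X$, and $\|R_x\|\le w^{-K}$ by Eq. (12).

### D. Locality and overlaps

Temporarily give each $W_I$ its own variable $z_I$. Equations (14) and (17) determine the Taylor series in these variables order by order. The coefficient of a monomial is unchanged if all variables absent from it are set to zero. Call a bond *cut* if no remaining interval contains both of its sites. The cuts divide the chain into segments.

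Terms and clusters in different segments commute. Thus $\hat T$ is the sum of the solutions for the separate segments, and $\Psi$ is a product over segments. Likewise, $A_x$ involves only the segments containing $x$ and $x+1$. The particle number on either side of a cut is conserved.

It follows that $b$ is *linked*, in the following sense.

- For $x\ne y$, its $(x,y)$ entry vanishes unless the bonds $(x,x+1)$ and $(y,y+1)$ lie in one segment.
- Each entry equals its value in the shorter chain formed by the segments containing $x$ and $x+1$.

Sums, products and transposes of linked matrices are linked. After restoring $z_I=z^{|I|}$, the coefficient of $z^n$ in a linked matrix vanishes for $|x-y|>n$, and it involves only intervals within distance $n+1$ of $x$.

Let $\ell(X)$ be the length of the hull of $X$, the smallest interval containing its support. The coefficient of $z^n$ in $\tau_X$ or $\alpha_{Xx}$ vanishes for $\ell(X)>n+2$. Cauchy's estimate on $|z|=10^4$ then gives, for $|z|\le100$,

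$$\sum_{X:\,l\in{\rm supp}X}50^{\ell(X)}|\tau_X|\le C\varepsilon,\qquad\sum_X50^{\ell(X)}|\alpha_{Xx}|\le C\varepsilon . \tag{20}$$

Define $Z=\Psi^{\sf T}\Psi$ and $\langle O\rangle=\Psi^{\sf T}O\Psi/Z$, where transposition in the Fock basis preserves analyticity. Let $Q$ be a union of at most three intervals, and let $O$ be a bounded operator supported in $Q$. We claim that, for $|z|\le100$,

$$Z=e^{O(L\varepsilon^2)},\qquad\big|\langle O\rangle-\langle\Omega|O|\Omega\rangle\big|\le C\varepsilon\,4^{|Q|}\,\|O\| . \tag{21}$$

To prove this, expand both copies of $\Psi=\prod_X(1+\tau_Xc_X)\Omega$ and group clusters whose hulls overlap. Then $Z$ is a sum over families of disjoint intervals, with a weight $\zeta(I)$ for each interval. Each group needs a cluster from both copies, so Eq. (20) gives

$$|\zeta(I)|\le50^{-|I|}\big(e^{C\varepsilon|I|}-1\big)^2\le C\varepsilon^28^{-|I|}.$$

Let $Z_\Gamma$ be the same sum restricted to a set of sites $\Gamma$. For $s\in\Gamma$,

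$$Z_\Gamma=Z_{\Gamma\setminus s}+\sum_{I:\,s\in I\subset\Gamma}\zeta(I)\,Z_{\Gamma\setminus I}.$$

We use the standard induction on $|\Gamma|$ for polymer models [20]. The inductive bound $|Z_{\Gamma\setminus I}/Z_{\Gamma\setminus s}|\le2^{|I|}$ gives $Z_\Gamma/Z_{\Gamma\setminus s}=1+O(\varepsilon^2)$, which closes the induction and proves the first claim.

In $\Psi^{\sf T}O\Psi$, let $Q'$ be the union of $Q$ with all groups meeting it. The other groups sum to $Z_{[1,L]\setminus Q'}$, whose modulus is at most $2^{|Q'|}|Z|$. There are at most $(j+1)^6$ choices of $Q'$ with $|Q'\setminus Q|=j$. The terms in which some group meets $Q$ thus contribute to $\langle O\rangle$ at most

$$\|O\|\sum_{j\ge0}(j+1)^6\,2^{|Q|+j}\,50^{-j}\big(e^{C\varepsilon(|Q|+j)}-1\big)\le C\varepsilon\,4^{|Q|}\|O\| .$$

The remaining term is $\langle\Omega|O|\Omega\rangle(1+O(\varepsilon^2))^{|Q|}$. This proves Eq. (21).

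### E. The effective Hamiltonian

Put $\tilde A_x=A_x-\langle A_x\rangle$ and $G_{xy}=\langle\tilde A_x^{\sf T}\tilde A_y\rangle$. By Eqs. (20) and (21),

$$\langle A_x\rangle=O(\varepsilon),\qquad G_{xy}=\delta_{xy}+O(\varepsilon)\qquad(|z|\le100).$$

The matrix $G$ is linked, because $\Psi$ factorizes across cuts, the $\tilde A_x$ have zero mean, and particle numbers are conserved across cuts. Its Taylor coefficients are therefore banded. Cauchy's estimate gives $\|G-1\|\le C\varepsilon$ in operator norm for $|z|\le50$. For the same reason, Eq. (18) holds there in operator norm. Define

$$b'=G^{1/2}bG^{-1/2},\qquad h=\tfrac12(b'+b'^{\sf T}).$$

At $z=1$, let $\Phi$ have the columns $\tilde A_x\Psi/\sqrt Z$, and set

$$\mathcal U=e^{-S}\,\Phi\,G^{-1/2}.$$

This is an isometry, since $\Phi^{\sf T}\Phi=G$.

*Proof of (i).* Let $\Pi$ be the orthogonal projector onto $\Psi$, so that $\tilde A_x\Psi=(1-\Pi)A_x\Psi$. Equation (16) gives $\|[H',\Pi]\|\le2\|R\|$. Applying $1-\Pi$ to Eq. (19) shows that each column of $H'\Phi-\Phi(E+b)$ has norm at most $CLw^{-K}$. Consequently,

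$$\|H\mathcal U-\mathcal U(E+b')\|\le CL^{3/2}w^{-K}.$$

Since $\mathcal U^{\sf T}H\mathcal U$ is symmetric, $\|b'-h\|$ obeys the same bound. Duhamel's formula now gives Eq. (8).

*Proof of (ii).* The matrix $h-\varepsilon^2h_2(z)$ is linked, symmetric and $O(\varepsilon^3)$ for $|z|\le50$. Its $n$th Taylor coefficient is thus $O(\varepsilon^350^{-n})$ and has bandwidth $n$. An entry of this coefficient differs from its translation-invariant bulk value only if both $x$ and $y$ are within distance $n+1$ of an end. For $n<(L-3)/2$, no entry is affected by both ends. Summing the bulk values and the corrections from each end gives Eq. (9).

*Proof of (iii).* We may assume $L\varepsilon^2\le1$. Every cluster occupies at least two sites, so a product of several clusters is never a dipole. Hence

$$(\iota^{\sf T}\Phi)_{yx}=Z^{-1/2}\big(\delta_{xy}-\tau_y\langle A_x\rangle\big),$$

and $\iota^{\sf T}\Phi G^{-1/2}=1+O(\varepsilon+L\varepsilon^2)$. As $\iota$ and $\Phi G^{-1/2}$ are isometries, their squared distance is $O(\varepsilon+L\varepsilon^2)$.

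The matrix $S\iota$ has entries $O(\varepsilon)$, with at most $2L$ in each column. Each row other than that of $\Omega$ has a bounded number of entries. Schur's test, with that row treated separately, gives $\|(e^{-S}-1)\iota\|\le\|S\iota\|\le C\varepsilon\sqrt L$.

*Proof of (iv).* Since $\|S_l\|\le C\varepsilon^{1/4}$, the commutator expansion gives

$$O=e^Sq_le^{-S}=q_l+\sum_{I\ni l,\ |I|\ge2}O_I,\qquad\|O_I\|\le(C\varepsilon^{1/4})^{|I|-1}.$$

Attach $z^{|I|}$ to $O_I$, and define $\bar q_l$ as $\langle O\rangle$ at $z=1$. By Eqs. (20) and (21),

$$\langle\tilde A_x^{\sf T}(O-\langle O\rangle)\tilde A_y\rangle=\delta_{xl}\delta_{yl}+O(\varepsilon^{1/4})\qquad(|z|\le100).$$

This centered moment vanishes whenever one of its three factors shares no segment with the other two. Its $n$th Taylor coefficient therefore vanishes unless $x$ and $y$ are within $n+4$ of $l$. At $z=1$, the error term is then $O(\varepsilon^{1/4}10^{-|x-l|-|y-l|})$.

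Multiplying on both sides by $(G^{-1/2})_{xy}=\delta_{xy}+O(\varepsilon50^{-|x-y|})$ leaves an error $O(\varepsilon^{1/4}2^{-|x-l|-|y-l|})$. The Cauchy-Schwarz inequality gives Eq. (10). ∎

## IV. BALLISTIC MOTION AND MANY-BODY QUANTUM CARPETS

### A. Short-time dynamics

By Eq. (9), the dipole has the bulk dispersion relation

$$\omega(k)=\sum_jg_je^{ijk}=\varepsilon^2(v+2\theta\cos k)+O(\varepsilon^3).$$

On the infinite line, a dipole starting at $x_0$ has the amplitudes and variance

$$\psi_x(t)=\int_{-\pi}^{\pi}\frac{dk}{2\pi}\,e^{ik(x-x_0)-i\omega(k)t},\qquad \sigma^2=t^2\sum_jj^2g_j^2=2\theta^2\varepsilon^4t^2\,[1+O(\varepsilon)] .$$

The decay of $g_j$ implies $\sum_x2^{|x-x_0|}|\psi_x(t)|\le e^{C\varepsilon^2|t|}$. If $x_0$ is at distance $d$ from the ends, Duhamel's formula shows that the evolution under $h$ agrees with this wave function up to $C2^{-d}e^{C\varepsilon^2|t|}$. The ballistic motion found in Refs. [3,7] thus survives to all orders.

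The ends can also trap the dipole. On a half line, $h_2$ has the bound state $\psi_x\propto\beta_\pm^{-x}$ exactly when $|\beta_\pm|>1$. At the right end this happens for $\lambda>\lambda_+=3+2\sqrt3$. At the left end it happens for $\lambda>\lambda_-\approx3.42$, the positive root of $\lambda^3+2\lambda^2-15\lambda-12$. This offers an explanation for the freezing of $|1\cdots120\rangle$ at large tilt reported in Ref. [3].

### B. Long-time dynamics

Assume $\lambda\ne\lambda_\pm$. Constants in this subsection may also depend on $|1-\beta_\pm|^{-1}$. Define

$$\kappa=-\sum_{j\ge1}j^2g_j,\qquad T=\frac{2L^2}{\pi\kappa}=\frac{\lambda(\lambda-1)L^2}{\pi\varepsilon^2}\,[1+O(\varepsilon)],\qquad\chi_m(x)=\sqrt{\frac2L}\,\sin\frac{\pi mx}{L}.$$

We show that, for every unit vector $\psi=\sum_{m=1}^{L-1}d_m\chi_m$ and all $|t|\le T$,

$$\Big\|e^{-iHt}\mathcal U\psi-e^{-i(E+\omega(0))t}\,\mathcal U\sum_md_me^{-2\pi im^2t/T}\chi_m\Big\|\le\frac CL\sum_mm^2|d_m|+CL^{7/2}\varepsilon^{K/16-2}. \tag{22}$$

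We first solve the problem at the band edge. Let $h^\pm_{xy}=g_{x-y}+B^\pm_{xy}$ for $x,y\ge1$. Let $\mathcal S$ be the space of sequences with $\sum_x2^x|s_x|<\infty$. The even convolution $g-\omega(0)$ annihilates constant and linear sequences on $\mathbb Z$. Hence $h^\pm-\omega(0)$ maps such sequences, as well as $\mathcal S$, into $\mathcal S$.

Divided by $\varepsilon^2\theta$, the map $(a,s)\mapsto(h^\pm-\omega(0))(a+s)$ from $\mathbb R\oplus\mathcal S$ to $\mathcal S$ is $O(\varepsilon)$-close to the map

$$u\mapsto\begin{cases}u_{x+1}+u_{x-1}-2u_x,&x\ge2,\\u_2+(\beta_\pm-2)u_1,&x=1,\end{cases}\qquad u=a+s.$$

The latter has a bounded inverse. Given a right-hand side $\rho$, take $s_x=\sum_{y>x}(y-x)\rho_y$, and fix $a$ from the equation at $x=1$, where its coefficient is $\beta_\pm-1\neq0$. For small $\varepsilon$ there are therefore $a_\pm$ and $s^\pm\in\mathcal S$, of size $O(1)$, such that

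$$(h^\pm-\omega(0))\,(x+a_\pm+s^\pm_x)=0 . \tag{23}$$

For large $L$ and $m^2\le L$, put $k=\pi m/(L+a_-+a_+)$ and

$$\varphi_x=\sin k(x+a_-)+k\,s^-_x+(-1)^{m+1}k\,s^+_{L-x}.$$

The sine also equals $(-1)^{m+1}\sin k(L-x+a_+)$. It solves the bulk equation exactly, so $(h-\omega(k))\varphi$ is exponentially localized at the two ends. There the terms linear in $k$ cancel by Eq. (23), which leaves $\|(h-\omega(k))\varphi\|\le C\varepsilon^2k^3$. Moreover,

$$\big\|\sqrt{2/L}\,\varphi-\chi_m\big\|\le\frac{Cm}L,\qquad\omega(k)=\omega(0)+\frac{\kappa\pi^2m^2}{L^2}+O\Big(\varepsilon^2\frac{m^2}{L^3}+\varepsilon^2\frac{m^4}{L^4}\Big).$$

For $|t|\le T$, Duhamel's formula gives

$$\big\|e^{-iht}\chi_m-e^{-i\omega(0)t-2\pi im^2t/T}\chi_m\big\|\le C\Big(\frac mL+\frac{m^3}{L^{3/2}}+\frac{m^2}L+\frac{m^4}{L^2}\Big)\le\frac{Cm^2}{L}.$$

The final bound is trivial for $m^2>L$ or bounded $L$. Summing over $m$ and using Eq. (8) proves Eq. (22).

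The phases $e^{-2\pi im^2t/T}$ are those of the Talbot carpet in a box [4]. A smooth packet reappears at $t=T$, appears as its mirror image at $T/2$, and shows fractional revivals at other rational fractions of $T$. For badly approximable $\lambda$, Eq. (22) establishes these revivals in the full many-body state for $1\ll L\le\exp[c\,\varepsilon^{-1}\ln(1/\varepsilon)]$.

## V. SUMMARY AND CONCLUSIONS

We have proved that an off-resonant dipole in the untruncated Bose-Hubbard chain behaves as a single quantum particle, with a hopping Hamiltonian that is exponentially local and includes all orders in $J/U$. For badly approximable $F/U$, the description holds for times and sizes that grow faster than exponentially in $U/J$. It yields ballistic propagation, boundary potentials of the same order as the hopping, and Talbot revivals at a time proportional to $L^2$.

The result has three limitations. We have not proved a matching upper bound on the lifetime, and our constants are not optimized for present experimental parameters. Condition (2) excludes the value $\lambda=3$ used in Ref. [3], where $|1111\rangle$ is degenerate with $|0310\rangle$. Finally, the revival time $T$ refers to smooth packets, so it neither proves nor contradicts the exponentially growing recurrence time found numerically in Ref. [3] for a dipole started on a single bond.
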